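\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Mh}{\hat M}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Dirichlet walls for arbitrary dilaton potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We solve the canonical quantum theory of two-dimensional dilaton gravity between two finite Dirichlet walls. The walls may sit at different values of the dilaton, and the prepotential $W$ is only required to be bounded below and to satisfy $|W'|\le C(1+|W|)$. We classify the self-adjoint boundary conditions at vanishing length and obtain their Weyl function in closed form, from an average of $\log(W-z)$ against a distribution that depends only on the walls. For equal walls and the regular boundary condition, the spectral density is a sum of Fermi factors, one for each horizon, and is bounded by the exponential of the wall entropy. Unequal walls always support a geometric tower of bound states. For confining potentials we also determine the spectral multiplicity and the wavefunctions of the universe. The known solutions of finite cutoff JT and sinh dilaton gravity are special cases, and the $q$-hypergeometric wavefunctions of the latter are shown to be complete for every $b>0$.}

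\begin{document}
\maketitle

\section{Introduction}

A Dirichlet wall gives a gravitational system a boundary at finite distance, with its own clock and its own energy. In holography it is associated with an irrelevant deformation of the boundary theory \cite{MMV,IKTV}. The effect of the wall on the energy follows from a classical computation. Its effect on the wavefunctions and on the density of states is harder to find.

In two dimensions this problem has been solved for particular dilaton potentials. Griguolo, Papalini, Russo, Seminara and Tarana quantized Jackiw--Teitelboim (JT) gravity in a box \cite{JTbox}, and Zhou determined all the self-adjoint boundary conditions of that model \cite{Zhou}. The same five authors then solved sinh dilaton gravity in terms of $q$-hypergeometric functions \cite{Sinh}. Papalini identified their system with a particle on the quantum disk and computed its two-point function \cite{Papalini}, and a discretized sine model was studied in \cite{AG}. The solutions of \cite{JTbox,Zhou,Sinh} use the geodesic length in a metric of constant curvature, physical or auxiliary, and place both walls at the same dilaton value. For a general potential the classical boundary Hamiltonian is known \cite{BMRT}, and a partition function built on the asymptotic density has been proposed \cite{New}. Which features of the finite cutoff spectral measure survive for general potentials was asked in \cite{JTbox}.

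In this paper we answer that question by solving the general theory, with two independent walls and every boundary condition.

\paragraph{Reduced phase space and Hamiltonian.}
Let $W$ be the prepotential and let the walls sit at $\Phi=\nu_1$ and $\Phi=\nu_2$. We send one light ray inward from each wall. The dilaton $p$ at the point where they meet is conjugate to a variable $\Lambda$ built from their affine lengths, and the mass is
\begin{equation}
M=W(p)+e^{-\Lambda}(p-\nu_1)(p-\nu_2).
\end{equation}
In an AdS$_2$ frame $e^\Lambda=\sinh^2(L/2)$, with $L$ the geodesic length, so this description contains those of \cite{JTbox,Sinh}.

\paragraph{The Weyl function of two walls.}
The mass operator needs one boundary condition at $\Lambda\to-\infty$. The spectral measures of the zero-length state, for all boundary conditions, are encoded in the Weyl function. With $\Delta=\nu_2-\nu_1$, our main result is that this function is
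\begin{equation}\label{eq:weyl}
\boxed{\;m(z)=\frac2\Delta\tan\frac{\Delta\,\xi(z)}{2},\qquad
\xi(z)=\frac2\Delta\arg\Gamma(1+i\Delta)-\int_\R\dd\phi\,\mu(\phi)\log\big(W(\phi)-z\big),\;}
\end{equation}
where $\mu$ is the probability density
\begin{equation}\label{eq:mu}
\mu(\phi)=\frac{\tanh\pi(\phi-\nu_1)-\tanh\pi(\phi-\nu_2)}{2\Delta}.
\end{equation}
Here and below, formulae at $\Delta=0$ are understood as limits. For equal walls at $\Phi=\nu$ one has $m=\xi$ and $\mu=\frac\pi2\operatorname{sech}^2\pi(\phi-\nu)$.

\paragraph{Spectral density and wavefunctions of the universe.}
For equal walls and the regular boundary condition, \eqref{eq:weyl} gives the density
\begin{equation}\label{eq:intro-density}
\sigma(M)=\int_{W(\phi)<M}\dd\phi\,\mu(\phi)=\sum_{W(\Phi_h)=M}\frac{\operatorname{sgn}W'(\Phi_h)}{1+e^{2\pi(\nu-\Phi_h)}},
\end{equation}
where the second form holds at regular values of a confining potential. The densities of \cite{JTbox,Sinh} are the case of two horizons $\Phi_h=\pm s$. We also prove that the wavefunctions of the universe are complete when $W$ has a single well, and that they are not complete when it has several.

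\paragraph{Method and scope.}
As in \cite{JTbox,Sinh}, we choose an operator ordering, extend the Hamiltonian to the whole canonical plane, and define the disk amplitude through the zero-length state. Our results are proved for the operator so defined; we do not derive it from a Euclidean path integral. The proofs combine boundary triples \cite{BHS} with the classical solution of a first-order difference equation by a Cauchy integral. The spectral analysis is modelled on that of Toeplitz and singular integral operators \cite{Rosenblum,Pincus}. Related eigenfunction expansions with double sine kernels were proved in \cite{PT,FT}.

\paragraph{Outline.}
Section~\ref{sec:review} recalls the sinh model. Section~\ref{sec:box} constructs and solves the general theory. Section~\ref{sec:frames} shows that the Weyl frame is immaterial and recovers the sinh model. Section~\ref{sec:algebra} interprets the density and the ordering algebraically, and Section~\ref{sec:concl} lists open problems. The proofs are in the appendices. We set $\hbar=8\pi G_N=1$.

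\section{Review: sinh dilaton gravity at finite cutoff}\label{sec:review}

The model of \cite{Sinh} has prepotential $W(\Phi)=\sinh^2(\pi b^2\Phi)/(\pi b^2)^2$ and both walls at $\Phi=\nu$. Its configuration variable is $\Lambda=2\log\sinh(L/2)$, with $L$ measured in the AdS$_2$ metric $e^{2\pi b^2\Phi}\dd s^2$. After multiplication by a phase, the wavefunction of mass $M=W(s)$ obeys
\begin{equation}\label{eq:sinh-eq}
\begin{split}
\cosh(2\pi b^2s)\,\chi_s(\Lambda)={}&\tfrac12\big(1+qe^{-\Lambda}\big)\chi_s(\Lambda-2\pi ib^2)-e^{2\pi b^2\nu-\Lambda}\chi_s(\Lambda)\\
&+\tfrac12\big(1+q^{-1}e^{4\pi b^2\nu-\Lambda}\big)\chi_s(\Lambda+2\pi ib^2),
\end{split}
\end{equation}
with $q=e^{i\pi b^2}$. The regular solution is a $q$-hypergeometric function. Its complex conjugate is
\begin{equation}\label{eq:sinh-sol}
\overline{\chi_s(\Lambda)}\propto\int_{\Im p=1/4}\dd p\;e^{-ip(\Lambda-2\pi b^2\nu)}\,S_b(-ibp+ibs)\,S_b(-ibp-ibs)\,\frac{S_b(\frac b2+ib(p-\nu))}{S_b(\frac b2-ib(p-\nu))},
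\end{equation}
where $S_b$ is the double sine function and $|\chi_s|\simeq e^{\Lambda/2-\pi b^2\nu}$ as $\Lambda\to-\infty$. The spectral density is
\begin{equation}\label{eq:sinh-rho}
\rho(s)=\frac{\sinh2\pi b^2s}{\pi b^2}\,\frac{\sinh2\pi s}{\cosh2\pi s+\cosh2\pi\nu}.
\end{equation}
In \cite{Sinh} the solution is shown to be unique for $0<b<1$. Orthogonality is derived by a formal expansion of the shift operators, and completeness is used without proof. JT gravity, $W=\Phi^2$, is the limit $b\to0$.

\section{General dilaton gravity in a box}\label{sec:box}

We consider the action
\begin{equation}
S=\frac12\int\dd^2x\sqrt{-g}\,\big(\Phi R+W'(\Phi)\big)+\sum_{j=1,2}\int_{\Phi=\nu_j}\dd\tau_j\,(\Phi K-c_j),
\end{equation}
with constant counterterms $c_j$. Throughout we assume
\begin{equation}\label{eq:hyp}
W\in C^1(\R),\qquad W_0\equiv\inf W>-\infty,\qquad |W'|\le C(1+|W|).
\end{equation}
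This includes all polynomials that are bounded below, the sinh model for every $b$, and the sine model. We call $W$ \emph{confining} if $W\to+\infty$ at both ends. We take $\nu_1\le\nu_2$ and write
\begin{equation}
\nu=\tfrac12(\nu_1+\nu_2),\qquad\Delta=\nu_2-\nu_1,\qquad U(p)=(p-\nu_1)(p-\nu_2).
\end{equation}

\subsection{Quasi-local Hamiltonian}

The field equations imply $\nabla_\mu\nabla_\nu\Phi=\frac12g_{\mu\nu}W'$. The mass $M=W(\Phi)-(\nabla\Phi)^2$ is therefore constant, and the solutions are \cite{LGK}
\begin{equation}
\dd s^2=-\big(W(\Phi)-M\big)\dd t^2+\frac{\dd\Phi^2}{W(\Phi)-M}.
\end{equation}
We place one wall in each exterior of a two-sided black hole. The proper times and Brown--York energies are
\begin{equation}\label{eq:BY}
\tau_j=\sqrt{W(\nu_j)-M}\;t_j,\qquad E_j=c_j-\sqrt{W(\nu_j)-M},
\end{equation}
with both Killing times $t_j$ increasing to the future. As in \cite{HJ,JTbox}, the symplectic form is
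\begin{equation}\label{eq:symp}
\omega=\sum_j\dd\tau_j\wedge\dd E_j=\tfrac12\,\dd(t_1+t_2)\wedge\dd M .
\end{equation}
Both energies are functions of $M$, so it suffices to diagonalize the mass.

\subsection{Light rays and reduced phase space}

From the point of each wall at time $t_j$ we send a future-directed light ray inward. We work where the two rays meet in the black hole interior, call the meeting point the tip, and denote the dilaton there by $p$. Bulk points were located in this way in \cite{BMV}, and the dilaton was used as an interior clock in \cite{BC}.

Let $k_j$ be the tangent to the $j$-th ray at the tip, normalized so that the wall is reached at affine parameter one. We define
\begin{equation}
e^\Lambda=-\tfrac12\,k_1\cdot k_2 .
\end{equation}
Since $\nabla_\mu\nabla_\nu\Phi\propto g_{\mu\nu}$, the dilaton is linear in the affine parameter, and $k_j\cdot\nabla\Phi=\nu_j-p$. In two dimensions $g^{\mu\nu}=(k_1^\mu k_2^\nu+k_2^\mu k_1^\nu)/(k_1\cdot k_2)$. Hence $(\nabla\Phi)^2=-e^{-\Lambda}U(p)$ at the tip, and
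\begin{equation}\label{eq:classical}
M=W(p)+e^{-\Lambda}U(p).
\end{equation}

To find the bracket, let $r_*(\Phi)$ be the principal value primitive of $1/(W-M)$. Advanced time is constant along each ray, which gives $t_1+t_2=2r_*(p)-r_*(\nu_1)-r_*(\nu_2)$. Inserting this in \eqref{eq:symp} and using $\Lambda=\log U(p)-\log(M-W(p))$, we obtain
\begin{equation}
\omega=\frac{\dd p\wedge\dd M}{W(p)-M}=\dd p\wedge\dd\Lambda .
\end{equation}
So $(p,\Lambda)$ are canonical for every potential and every pair of walls. From now on they range over all of $\R^2$.

In AdS$_2$, null geodesics are straight lines in embedding space. If $X$ is the tip, the wall points are $X+k_j$, so $\cosh L=1-k_1\cdot k_2$ and $e^\Lambda=\sinh^2(L/2)$. We therefore refer to $\Lambda\to-\infty$ as vanishing length.

\subsection{Canonical quantization}

We write $\psi(\Lambda)=(2\pi)^{-1/2}\int\dd p\,e^{-ip\Lambda}\psi(p)$, so that $e^{-\hat\Lambda/2}$ shifts $p$ by $i/2$. We choose the symmetric ordering
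\begin{equation}\label{eq:operator}
\Mh=W(\hat p)+e^{-\hat\Lambda/2}\,U(\hat p)\,e^{-\hat\Lambda/2}.
\end{equation}
Section~\ref{sec:frames} shows that it reproduces the ordering of \cite{Sinh}. In terms of $f_\psi(r)=U(r)\psi(r+\frac i2)$, the operator acts on $L^2(\R,\dd p)$ as
\begin{equation}
(\Mh\psi)(x)=W(x)\psi(x)+f_\psi(x+\tfrac i2),\qquad x\in\R .
\end{equation}
Let $\D$ be the space of wavefunctions such that
\begin{itemize}
\item[(i)] $\psi(x)=f_\psi(x-\frac i2)/U(x-\frac i2)$, where $f_\psi$ is holomorphic in $|\Im r|<\frac12$, continuous on the closed strip, and of at most exponential growth;
\item[(ii)] $\int(1+|W|)\,|\psi|^2\,\dd x<\infty$;
\item[(iii)] $\Mh\psi\in L^2(\R)$.
\end{itemize}
The function $\psi(p)$ may have poles at $p=\nu_j+\frac i2$. We define the boundary data
\begin{equation}\label{eq:B}
B_0\psi=-\sqrt{2\pi}\;\frac{f_\psi(\nu_1)+f_\psi(\nu_2)}{2},\qquad
B_1\psi=i\sqrt{2\pi}\;\frac{f_\psi(\nu_2)-f_\psi(\nu_1)}{\Delta}.
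\end{equation}
Their meaning is that the poles contribute to $\psi(\Lambda)$, at $\Lambda\to-\infty$, the term
\begin{equation}
e^{(\frac12-i\nu)\Lambda}\Big[B_1\psi\,\cos\frac{\Delta\Lambda}2-B_0\psi\;\frac2\Delta\sin\frac{\Delta\Lambda}2\Big].
\end{equation}
For equal walls the bracket is $B_1\psi-\Lambda B_0\psi$. The \emph{regular} boundary condition $B_0\psi=0$ removes the logarithm of the length, as in \cite{JTbox,Sinh}. More generally, for $\theta\in[0,\pi)$ we set
\begin{equation}
B_0^\theta=\cos\theta\,B_0-\sin\theta\,B_1,\qquad B_1^\theta=\sin\theta\,B_0+\cos\theta\,B_1,\qquad
\D_\theta=\{\psi\in\D:B_0^\theta\psi=0\}.
\end{equation}
On $\D_\theta$ the zero-length state is the functional $\langle0|\psi\rangle\equiv B_1^\theta\psi$.

\subsection{Boundary conditions and the Weyl function}

For $z\notin[W_0,\infty)$, and with the principal logarithm, we define
\begin{align}
Y_z(r)&=\exp\Big(\frac i2\int_\R\dd\phi\,\big[\tanh\pi(\phi-r)-\tanh\pi(\phi-\nu)\big]\log\big(W(\phi)-z\big)\Big),\label{eq:Y}\\
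f_z(r)&=\Gamma\big(1+i(r-\nu_1)\big)\,\Gamma\big(1+i(r-\nu_2)\big)\,Y_z(r).\label{eq:fz}
\end{align}
Under the sole assumption \eqref{eq:hyp}, the following statements hold. They are proved in Appendix~\ref{app:weyl}.
\begin{itemize}
\item[(A1)] $\Mh$ is essentially self-adjoint on each $\D_\theta$. The closures $\Mh_\theta$ are all the self-adjoint extensions of the restriction of $\Mh$ to $\{B_0\psi=B_1\psi=0\}$.
\item[(A2)] The function $\psi_z$ with $f_{\psi_z}=f_z$ lies in $\D$ and solves $\Mh\psi_z=z\psi_z$. Its boundary data satisfy $B_1\psi_z/B_0\psi_z=m(z)$, with $m$ given by \eqref{eq:weyl}.
\item[(A3)] The spectral measure of the zero-length state for $\Mh_\theta$ is the weak limit of $\frac1\pi\Im m_\theta(M+i\epsilon)\,\dd M$ as $\epsilon\downarrow0$, where
\begin{equation}
m_\theta=\frac{\sin\theta+m\cos\theta}{\cos\theta-m\sin\theta}.
\end{equation}
For $\Delta=\theta=0$ this measure is $\sigma(M)\,\dd M$, with $\sigma(M)=\int_{W<M}\mu$.
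\end{itemize}
We write $\rho_\theta(M)=\frac1\pi\Im m_\theta(M+i0)$. For any two walls $\Im\xi(M+i0)=\pi\sigma(M)$ almost everywhere, with $\mu$ as in \eqref{eq:mu}. For instance,
\begin{equation}
\rho_0(M)=\frac{2}{\pi\Delta}\,\frac{\sinh\big(\pi\Delta\,\sigma(M)\big)}{\cosh\big(\pi\Delta\,\sigma(M)\big)+\cos\big(\Delta\Re\xi(M+i0)\big)} .
\end{equation}

As a check, take $W=\phi^2$, $\Delta=0$ and $z=s^2$ with $\Im s>0$. We factor $W-z=(i\phi-is)(-i\phi-is)$ and use $\int\frac\pi2\operatorname{sech}^2(\pi u)\log(a+iu)\,\dd u=\frac{\Gamma'}{\Gamma}(\frac12+a)$ for $\Re a>0$. The result is
\begin{equation}
m(s^2)=-2\gamma_{\rm E}-\frac{\Gamma'}{\Gamma}\big(\tfrac12+i\nu-is\big)-\frac{\Gamma'}{\Gamma}\big(\tfrac12-i\nu-is\big).
\end{equation}
This agrees, including the constant, with the Weyl function that Zhou obtained from the P\"oschl--Teller equation \cite{Zhou}.

\subsection{Spectrum and wavefunctions}

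Let $W$ now be confining. Almost every $M>W_0$ is a regular value of $W$, and then
\begin{equation}\label{eq:intervals}
\{W<M\}=\bigcup_{k=1}^{n(M)}(\Phi_k^-,\Phi_k^+).
\end{equation}
Each interval is a black hole interior, lying between an inner and an outer horizon. We normalize $v_z=\psi_z/B_0^\theta\psi_z$ and define the wavefunction of the universe, in the strip $0<\Im p<\frac12$, by
\begin{equation}\label{eq:Psi}
\Psi_M=\frac{v_{M+i0}-v_{M-i0}}{2\pi i\,\rho_\theta(M)} .
\end{equation}
It satisfies $B_0^\theta\Psi_M=0$ and $B_1^\theta\Psi_M=1$. Its Fourier transform $\Psi_M(\Lambda)$ is taken along $\Im p=\frac14$. In Appendix~\ref{app:spectrum} we prove the following.
\begin{itemize}
\item[(B1)] In $(W_0,\infty)$ the spectrum of $\Mh_\theta$ is purely absolutely continuous, with multiplicity $n(M)$. For $\Delta=\theta=0$ there is no singular spectrum anywhere.
\item[(B2)] Below $W_0$ the spectrum consists of simple eigenvalues, at the poles of $m_\theta$. For $\Delta=0$ there is at most one. For $\Delta>0$ and every $\theta$ there is an infinite sequence $M_k\to-\infty$ with
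\begin{equation}\label{eq:tower}
M_{k+1}/M_k\longrightarrow e^{2\pi/\Delta}.
\end{equation}
\item[(B3)] The map $\eta\mapsto\langle\Psi_M|\eta\rangle$ extends to a partial isometry from the absolutely continuous subspace onto $L^2((W_0,\infty),\rho_\theta\,\dd M)$, under which $\Mh_\theta$ becomes multiplication by $M$. It is unitary if and only if $n(M)=1$ almost everywhere.
\end{itemize}

The tower \eqref{eq:tower} is a fall to the centre of the kind analysed in \cite{Case}. It comes from the region $\nu_1<p<\nu_2$, where $U<0$ and the classical mass \eqref{eq:classical} is unbounded below. This region contains no black hole interior, and it closes when the walls are equal. No boundary condition removes the tower.

For equal walls, the regular condition and a single well with outer horizon $\Phi^+$, the wavefunction is
\begin{equation}\label{eq:single}
\boxed{\;\Psi_M(\Lambda)=e^{\Lambda/2}\int_{\R-\frac i4}\frac{\dd r}{2\pi}\,e^{-ir\Lambda}\,
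\frac{\Gamma\big(i(r-\nu)\big)}{\Gamma\big(1-i(r-\nu)\big)}\,
\frac{\cosh\pi(\nu-\Phi^+)}{\cosh\pi(r-\Phi^+)}\;Y_{M+i0}(r).\;}
\end{equation}
In this case (B1) and (B3) give the completeness relation
\begin{equation}\label{eq:complete}
\int_{W_0}^\infty\dd M\,\sigma(M)\,\Psi_M(\Lambda)\overline{\Psi_M(\Lambda')}=\delta(\Lambda-\Lambda').
\end{equation}

\subsection{Partition function}

For the rest of this section $\Delta=\theta=0$. Then $\mu(\phi)=n_F'(\phi-\nu)$ with $n_F(x)=(1+e^{-2\pi x})^{-1}$, and integrating over \eqref{eq:intervals} gives \eqref{eq:intro-density}. Following \cite{Sinh}, we multiply the zero-length amplitude by $e^{2\pi\nu}$ and project on $M<W(\nu)$, where the energy \eqref{eq:BY} is real. Exchanging the integrals over $M$ and $\phi$, we find
\begin{equation}
\begin{split}
Z(\beta)&=e^{2\pi\nu}\int_{W_0}^{W(\nu)}\dd M\,\sigma(M)\,e^{-\beta E(M)}\\
&=\frac{2e^{2\pi\nu-\beta c}}{\beta^2}\int_{W(\phi)<W(\nu)}\dd\phi\,\mu(\phi)\Big[1+(\beta\kappa-1)e^{\beta\kappa}\Big],
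\end{split}
\end{equation}
where $\kappa=\sqrt{W(\nu)-W(\phi)}$ and $c=c_1=c_2$.

\paragraph{An entropy bound.}
Let $\Phi_{\max}=\sup\{\phi:W(\phi)<M\}$. Since $\sigma\le n_F(\Phi_{\max}-\nu)$, every potential satisfies
\begin{equation}
e^{2\pi\nu}\sigma(M)\le\frac{1}{e^{-2\pi\Phi_{\max}}+e^{-2\pi\nu}} .
\end{equation}
The density thus exceeds neither the exponential of the outermost horizon entropy nor that of the wall entropy $2\pi\nu$.

\paragraph{The large cutoff limit.}
If $W$ is confining and the wall lies outside all horizons, expanding the Fermi factors gives
\begin{equation}
e^{2\pi\nu}\sigma(M)=\sum_{l\ge1}(-1)^{l-1}e^{-2\pi(l-1)\nu}\sum_k\Big(e^{2\pi l\Phi_k^+}-e^{2\pi l\Phi_k^-}\Big).
\end{equation}
The term $l=1$ is the known expression for the asymptotic density \cite{KL,MMPT}. In JT gravity the terms $l\ge2$ were interpreted in \cite{Papalini} as boundaries winding around a horizon. We see that their coefficients are the same for all such potentials.

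\paragraph{The sine model.}
For $W=2(1-\cos\lambda\phi)/\lambda^2$ there are infinitely many horizons, but (A3) still applies. Let $M=2(1-\cos\vartheta)/\lambda^2$ with $0<\vartheta<\pi$. We expand the indicator of $\{W<M\}$ in a Fourier series and use $\int\mu(\phi)e^{ik\phi}\dd\phi=e^{ik\nu}\frac{k/2}{\sinh(k/2)}$. This gives the finite density
\begin{equation}
\sigma=\frac\vartheta\pi+\frac\lambda\pi\sum_{l\ge1}\frac{\sin(l\vartheta)\cos(l\lambda\nu)}{\sinh(l\lambda/2)} .
\end{equation}
It describes a real wall and a continuous length, not the discretized model dual to double-scaled SYK.

\section{Weyl frames and the sinh model}\label{sec:frames}

Light rays do not depend on the Weyl frame, so we may define $\Lambda$ with any metric $\Omega(\Phi)\dd s^2$. The function that is linear in the affine parameter is then $\int\Omega\,\dd\Phi$. The derivation of \eqref{eq:classical} goes through with $U$ replaced by
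\begin{equation}
U_\Omega(p)=\frac1{\Omega(p)}\prod_{j=1,2}\int_p^{\nu_j}\Omega\,\dd\Phi\equiv e^{h(p)}\,U(p).
\end{equation}
Let $\Mh_\Omega$ be \eqref{eq:operator} with $U_\Omega$ in place of $U$, and assume that $h$ is Lipschitz. Let $\Theta$ be given by \eqref{eq:Y} with $\log(W-z)$ replaced by $-h$. By Appendix~\ref{app:cauchy}, $\Theta$ is holomorphic in $|\Im p|<\frac12$, $\Theta^{\pm1}$ grow at most exponentially, and for real $x$
\begin{equation}\label{eq:Theta}
|\Theta(x)|=1,\qquad e^{h(x)}\,\Theta(x+\tfrac i2)=\Theta(x-\tfrac i2).
\end{equation}
Acting on $\Theta\psi$, the first half-shift followed by multiplication by $U_\Omega$ gives $\Theta(x-\frac i2)f_\psi(x)$. The second half-shift then gives $\Theta(x)f_\psi(x+\frac i2)$. Therefore
\begin{equation}
\Mh_\Omega\,\Theta=\Theta\,\Mh ,
\end{equation}
and with the domains $\Theta\D_\theta$ all these frames are unitarily equivalent. For equal walls the regular condition is preserved, and the zero-length state is rescaled by the constant $\Theta(\nu+\frac i2)$, of modulus $\Omega(\nu)^{-1/2}$. No other boundary condition can be stated without choosing a frame, since a constant $\Omega$ already sends $B_1/B_0$ to $B_1/B_0+\log\Omega$.

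For the sinh model in the frame $\Omega=e^{2\pi b^2\Phi}$ we get
\begin{equation}
U_\Omega(p)=e^{2\pi b^2\nu}\,\frac{\sinh^2\pi b^2(p-\nu)}{(\pi b^2)^2}.
\end{equation}
On $e^{ip\Lambda}$, the right-hand side of \eqref{eq:sinh-eq} acts as multiplication by
\begin{equation}
1+2\pi^2b^4\big[W(p)+e^{-\Lambda}U_\Omega(p+\tfrac i2)\big].
\end{equation}
So \eqref{eq:sinh-eq} is the complex conjugate of the eigenvalue equation of $\Mh_\Omega$, with the same ordering. This two-term form was noticed for the JT and sinh models in \cite{Papalini}.

In Appendix~\ref{app:sinh} we show that $\Theta\Psi_M$ equals $\overline{\chi_s}$ up to a constant phase, for every $b>0$. The horizons are at $\pm s$, and
\begin{equation}
W'(s)\,\sigma=\frac{\sinh2\pi b^2s}{\pi b^2}\,\big[n_F(s-\nu)-n_F(-s-\nu)\big]
\end{equation}
is exactly \eqref{eq:sinh-rho}. By (B1) and (B3), the functions $\chi_s$ define a unitary map from $L^2(\R,\dd\Lambda)$ onto $L^2(\R_+,\rho\,\dd s)$. This proves their orthogonality and completeness, with no restriction on $b$.

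\section{Algebraic interpretation}\label{sec:algebra}

\paragraph{The zero-length state as a commutator.}
Let $\Delta=\theta=0$ and $\hat N=n_F(\hat p-\nu)$. For $\psi\in\D_0$ we have $f_{\hat N\psi}=\frac12\big(1+\coth\pi(r-\nu)\big)f_\psi$, which is holomorphic because $f_\psi(\nu)=0$. Hence $\hat N\psi\in\D$ and $B_0\hat N\psi=\frac i{2\pi}B_1\psi$. By periodicity $\Mh\hat N\psi=\hat N\Mh\psi$. Green's identity \eqref{eq:green} then gives, as forms on $\D_0$,
\begin{equation}
i[\Mh_0,\hat N]=-\frac1{2\pi}\,|0\rangle\langle0| .
\end{equation}
This is a rank-one commutator of the type studied by Kato \cite{Kato}. It says that $|0\rangle\langle0|$ is $2\pi$ times the flux of the tip through the wall, smeared by a Fermi function. Classically the tip moves from $\Phi_k^+$ to $\Phi_k^-$, and the total decrease of $N$ is the contribution of that interior to \eqref{eq:intro-density}. This explains why the density depends on the potential only through its horizons.

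\paragraph{The ordering as a radial Casimir.}
The following argument is formal and is not used in the proofs. For entire $W$, consider the algebra of the type introduced in \cite{Smith},
\begin{equation}
[\Phi,X_1]=-iX_1,\qquad[\Phi,X_2]=iX_2,\qquad[X_1,X_2]=W(\Phi-\tfrac i2)-W(\Phi+\tfrac i2).
\end{equation}
Its Casimir is $X_1X_2+W(\Phi+\frac i2)$, and it reduces to $\mathfrak{sl}_2$ and $U_q(\mathfrak{sl}_2)$ in the JT and sinh models. Let $F=\langle\nu_1|e^{i\lambda_1X_1}e^{i\lambda_2X_2}|\nu_2\rangle$ be a matrix element between eigenvectors of $\Phi$. Inserted between the exponentials, $X_1X_2$ acts as $-\partial_{\lambda_1}\partial_{\lambda_2}$, and $\Phi$ acts as $\nu_j+i\lambda_j\partial_{\lambda_j}$ for either $j$. It follows that $F=\lambda_1^{i\nu_1}\lambda_2^{i\nu_2}e^{-\Lambda/2}\psi(\Lambda)$ with $e^\Lambda=\lambda_1\lambda_2$, and that the Casimir acts on $\psi$ as \eqref{eq:operator}.

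\section{Concluding remarks and outlook}\label{sec:concl}

We have found that the solvability of dilaton gravity in a box requires neither constant curvature nor a quantum group. In the Weyl function the potential enters only through $\log(W-z)$, and the walls only through $\mu$ and an additive constant. Several questions remain.

\paragraph{Other potentials.}
The lower bound on $W$ is used in the proof of self-adjointness, so de Sitter JT gravity and the CGHS model are not covered. We have also not treated the complex wall needed for double-scaled SYK.

\paragraph{Large masses and matter.}
The mass operator is self-adjoint on the whole Hilbert space, but the Brown--York energy is complex for $M>W(\nu)$, and we have simply projected these states out. It would also be interesting to know which matter correlators of \cite{Papalini} extend to general potentials, where the geodesic length need not be a function of $\Lambda$ alone.

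\appendix

\section{Proof of self-adjointness and of the Weyl function}\label{app:weyl}

Inner products are antilinear in the first entry, and $A\asymp B$ means that $A/B$ is bounded above and below by positive constants.

\subsection{A Cauchy integral on the strip}\label{app:cauchy}

For a Lipschitz function $\ell:\R\to\mathbb C$, let
\begin{equation}
I_\ell(r)=\frac i2\int\dd\phi\,\big[\tanh\pi(\phi-r)-\tanh\pi(\phi-\nu)\big]\ell(\phi).
\end{equation}
It is holomorphic in $|\Im r|<\frac12$. Put $r=x+iy$ and $k_y(u)=\tanh\pi(u-iy)-\operatorname{sgn}u$. Then $\int k_y\,\dd u=-2iy$, and $|u\,k_y(u)|\le Ce^{-\pi|u|}$ uniformly in $y$. The kernel of $I_\ell$ equals $k_y(\phi-x)+\operatorname{sgn}(\phi-x)-\operatorname{sgn}(\phi-\nu)-k_0(\phi-\nu)$, so
\begin{equation}
I_\ell(x+iy)=y\,\ell(x)-i\int_\nu^x\ell+\frac i2\int\dd u\,k_y(u)\big[\ell(x+u)-\ell(x)\big]+\text{const}.
\end{equation}
The last integral is bounded and continuous on the closed strip. It takes the same value at $y=\pm\frac12$, because $\tanh\pi(u\mp\frac i2)=\coth\pi u$. Hence $I_\ell$ is continuous on the closed strip, and
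\begin{equation}\label{eq:lemma}
I_\ell(x+\tfrac i2)-I_\ell(x-\tfrac i2)=\ell(x),\qquad I_\ell(x+iy)=y\,\ell(x)-i\int_\nu^x\ell+O(1).
\end{equation}

\subsection{Green's identity}

Let $\psi_1,\psi_2\in\D$, with associated functions $f_1,f_2$, and write $f^*(r)=\overline{f(\bar r)}$. The function $F=f_1^*f_2/U$ has boundary values
\begin{equation}
F(x+\tfrac i2)=\overline{\psi_1}\,(\Mh-W)\psi_2,\qquad F(x-\tfrac i2)=\overline{(\Mh-W)\psi_1}\;\psi_2 .
\end{equation}
Both are integrable by (ii) and (iii). We apply the residue theorem to $e^{-\epsilon r^2}F$, as (i) allows, and let $\epsilon\to0$. The residues at $\nu_1,\nu_2$ add up to the divided difference of $f_1^*f_2$, which is expressed through \eqref{eq:B} by the product rule. The result is
\begin{equation}\label{eq:green}
\langle\psi_1,\Mh\psi_2\rangle-\langle\Mh\psi_1,\psi_2\rangle=\overline{B_0^\theta\psi_1}\,B_1^\theta\psi_2-\overline{B_1^\theta\psi_1}\,B_0^\theta\psi_2
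\end{equation}
for $\theta=0$. The right-hand side is invariant under rotations, so it holds for all $\theta$. Each $\D_\theta$ contains all Gaussians, since $W$ grows at most exponentially. Thus $\Mh$ is densely defined and symmetric on $\D_\theta$.

\subsection{Proof of (A2)}

Fix $z\notin[W_0,\infty)$. By \eqref{eq:hyp}, $\ell=\log(W-z)$ is Lipschitz and $|W-z|\asymp1+|W|$. Moreover $\alpha=\arg(W-z)$ satisfies $|\alpha|\le\pi-\delta$ for some $\delta>0$, because $W$ is bounded below. Since $Y_z=e^{I_\ell}$, equation \eqref{eq:lemma} gives
\begin{equation}\label{eq:Yest}
Y_z(x+\tfrac i2)=(W(x)-z)\,Y_z(x-\tfrac i2),\qquad|Y_z(x+iy)|\asymp|W(x)-z|^{y}\exp\int_\nu^x\alpha .
\end{equation}
Let $G$ be the product of Gamma functions in \eqref{eq:fz}. It has no zeros or poles in the closed strip, and $G(x-\frac i2)=-U(x-\frac i2)\,G(x+\frac i2)$. Hence
\begin{equation}
\psi_z(x)=-G(x+\tfrac i2)\,Y_z(x-\tfrac i2),\qquad f_z(x+\tfrac i2)=-(W(x)-z)\,\psi_z(x).
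\end{equation}
The second relation is $\Mh\psi_z=z\psi_z$. Since $|G(x+\frac i2)|^2\asymp e^{-2\pi|x|}$, we also have $(1+|W|)|\psi_z|^2\le Ce^{-2\delta|x|}$. So $\psi_z\in\D$.

For $\Delta>0$ the definitions give $f_z(\nu_2)/f_z(\nu_1)=e^{i\Delta\xi(z)}$, and for $\Delta=0$ they give $f_z'(\nu)/f_z(\nu)=i\xi(z)$. Inserting these in \eqref{eq:B} yields \eqref{eq:weyl}.

\subsection{Proof of (A1)}

Let $\Im z\ne0$. Then $B_0^\theta\psi_z\neq0$, since otherwise a symmetric operator would have a non-real eigenvalue. For $g\in C_c^\infty(\R)$ the function $I_g$ is bounded. We define $\psi$ by $f_\psi=(a-I_g)f_z$, choosing the constant $a$ so that $B_0^\theta\psi=0$. By \eqref{eq:lemma},
\begin{equation}
(\Mh-z)\psi=(W-z)\,\psi_z\,g ,
\end{equation}
and $\psi\in\D_\theta$. The function $(W-z)\psi_z$ is continuous and has no zeros, so these right-hand sides are dense in $L^2$. Thus $\Mh$ is essentially self-adjoint on $\D_\theta$.

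The subspace $\{B_0\psi=B_1\psi=0\}$ has codimension at most one in $\D_0$, so the restriction of $\Mh$ to it has deficiency indices at most $(1,1)$. By \eqref{eq:green}, $\psi_{\pm i}$ are deficiency vectors. Every self-adjoint extension is therefore obtained by adjoining one combination $\psi$ of $\psi_i$ and $\psi_{-i}$, with $\langle\psi,\Mh\psi\rangle$ real. By \eqref{eq:green} such a $\psi$ lies in some $\D_\theta$, and the extension is $\Mh_\theta$.

\subsection{Proof of (A3)}\label{app:measure}

The vector $v_z=\psi_z/B_0^\theta\psi_z$ has $B_1^\theta v_z=m_\theta(z)$. By \eqref{eq:green},
\begin{equation}\label{eq:source}
\langle v_{\bar z},(\Mh-z)\psi\rangle=B_1^\theta\psi,\qquad\psi\in\D_\theta,
\end{equation}
which means that $v_z=(\Mh_\theta-z)^{-1}|0\rangle$. If $P$ is the spectral resolution of $\Mh_\theta$, the spectral measure of $|0\rangle$ is accordingly $\dd\Sigma=(M^2+1)\,\dd\langle v_i,Pv_i\rangle$.

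Now $v_z-v_i\in\D_\theta$ and $(\Mh-z)(v_z-v_i)=(z-i)v_i$. Therefore $v_z=(\Mh_\theta-i)(\Mh_\theta-z)^{-1}v_i$, and \eqref{eq:source} applied to $v_z-v_i$ gives
\begin{equation}\label{eq:herglotz}
m_\theta(z)-m_\theta(i)=(z-i)\langle v_{\bar z},v_i\rangle=\int\Big(\frac1{M-z}-\frac1{M-i}\Big)\dd\Sigma(M).
\end{equation}
Stieltjes inversion proves the first claim. For the second, note that
\begin{equation}\label{eq:imxi}
\Im\xi(M+i\epsilon)=\int\dd\phi\,\mu(\phi)\,\big|\arg(W(\phi)-M-i\epsilon)\big|\in\big[\tfrac\pi2\sigma(M),\pi\big].
\end{equation}
It tends to $\pi\sigma(M)$ except at the countably many $M$ whose level set has positive measure. For $\Delta=\theta=0$ we have $m_\theta=\xi$, and dominated convergence gives $\dd\Sigma=\sigma\,\dd M$.

\section{Proof of the spectral resolution}\label{app:spectrum}

The zero-length state need not be cyclic, so we add a family of sources that generates the whole Hilbert space.

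\subsection{A total family of sources}

For real $R\ne\nu_1,\nu_2$ and non-real $z$, we define $v_{R,z}$ through its associated function
\begin{equation}\label{eq:vR}
f_{R,z}(r)=\frac{U(R)}{2i}\,\frac{f_z(r)}{f_z(R)}\,\big[\coth\pi(r-R)+C_z(R)\big],
\end{equation}
where $C_z(R)$ is fixed by $B_0^\theta v_{R,z}=0$. The bracket is $i$-periodic and bounded on the edges of the strip. So $v_{R,z}$ solves the difference equation and satisfies the conditions defining $\D$, apart from a pole at $r=R$ whose residue is independent of $z$. We need two properties of $C_z(R)$, both read off from \eqref{eq:B}.
\begin{itemize}
\item As a function of $R$, it is a nonzero combination of $\coth\pi(R-\nu_1)$ and $\coth\pi(R-\nu_2)$. If $\Delta=0$, it is a nonzero combination of $\coth\pi(R-\nu)$ and its derivative. In particular it is unbounded.
\item As a function of $z$, it is affine in $m_\theta(z)$, because it is linear in the boundary data $(1,m_\theta(z))$ of $v_z$.
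\end{itemize}

The vectors $v_{R,i}$ are total. Indeed, suppose that $\eta$ is orthogonal to all of them, and put $g=\bar\eta\,\psi_i\in L^1$. Then $\int g(x)\tanh\pi(x-R)\,\dd x=-C_i(R)\int g$. The left-hand side is bounded in $R$ and $C_i$ is not, so both sides vanish. Differentiating in $R$, the convolution of $g$ with $\operatorname{sech}^2\pi x$ is zero. The Fourier transform of the latter has no zeros, so $g=0$ and $\eta=0$.

We now repeat the proof of \eqref{eq:green} for $v_{R,\bar z}$ and $\psi\in\D_\theta$. Only the new pole contributes, and
\begin{equation}
\langle v_{R,\bar z},(\Mh-z)\psi\rangle=f_\psi(R).
\end{equation}
Since $v_{R',z}-v_{R',i}\in\D_\theta$, the argument of Appendix~\ref{app:measure} applies unchanged. It shows that \eqref{eq:herglotz} holds with the replacements
\begin{equation}
m_\theta(z)\to\mathcal G_z(R,R')\equiv f_{R',z}(R),\qquad\dd\Sigma\to\dd\Sigma_{RR'}\equiv(M^2+1)\,\dd\langle v_{R,i},Pv_{R',i}\rangle .
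\end{equation}
At $R=R'$, $\mathcal G_z$ denotes the constant term of the Laurent expansion.

\subsection{The singular spectrum}

On the diagonal,
\begin{equation}
\mathcal G_z(R,R)=\frac{U(R)}{2i}\Big[\frac{f_z'(R)}{\pi f_z(R)}+C_z(R)\Big].
\end{equation}
The values of $f_z'/f_z$ at $z$ and $\bar z$ differ by $\pi\int\operatorname{sech}^2\pi(\phi-R)\arg(W-z)\,\dd\phi$, which is at most $2\pi$ in modulus. Hence $|\mathcal G_z-\mathcal G_{\bar z}|\le C_R(1+|\Im m_\theta(z)|)$ on the diagonal, and
\begin{equation}
\dd\Sigma_{RR}\le C_R\,(\dd M+\dd\Sigma).
\end{equation}
By totality, the singular spectrum of $\Mh_\theta$ is carried by the singular part of $\Sigma$. For $\Delta=\theta=0$ there is none, by (A3).

In the other cases we use \eqref{eq:imxi}, where $\sigma(M)>0$ for $M>W_0$. If $\Delta>0$, it confines $m(M+i\epsilon)$ to a compact subset of the upper half-plane, locally uniformly in $M>W_0$. If $\Delta=0$ and $\theta\ne0$, it gives $\Im m_\theta\le1/(\sin^2\theta\,\Im\xi)$. In both cases $\Im m_\theta$ is locally bounded, so $\Sigma$ is absolutely continuous on $(W_0,\infty)$.

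Across $(-\infty,W_0)$ the kernel $\mathcal G_z$ is meromorphic, with poles only at those of $m_\theta$. By \eqref{eq:vR} each residue is a function of $R$ times a function of $R'$, so these eigenvalues are simple. On this half-line $\xi$ is real and strictly increasing, and $\xi(M)=-\log|M|+\text{const}+o(1)$ as $M\to-\infty$. For $\Delta=0$ the equation $\xi=\cot\theta$ has at most one solution. For $\Delta>0$ consecutive poles are separated by $2\pi/\Delta$ in $\xi$, which gives \eqref{eq:tower}. This proves (B2).

\subsection{The multiplicity}

Since the $v_{R,i}$ are total, the multiplicity at almost every $M$ is the rank of the kernel $\dd\Sigma_{RR'}/\dd M=(\mathcal G_{M+i0}-\mathcal G_{M-i0})/2\pi i$. By Sard's theorem we may take $M$ to be a regular value. Then $\log|W-M|$ is locally integrable, and the limits $f_\pm=f_{M\pm i0}$ and $C_\pm=C_{M\pm i0}$ exist by dominated convergence. The logarithm in \eqref{eq:Y} jumps by $-2\pi i$ on the set \eqref{eq:intervals}, so
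\begin{equation}\label{eq:Q}
Q(r)\equiv\frac{f_+(r)}{f_-(r)}=\prod_{k=1}^n\frac{\cosh\pi(r-\Phi_k^+)\,\cosh\pi(\nu-\Phi_k^-)}{\cosh\pi(r-\Phi_k^-)\,\cosh\pi(\nu-\Phi_k^+)}=s_0+\sum_{k=1}^ns_k\,T_k(r).
\end{equation}
Here $T_k(r)=\tanh\pi(r-\Phi_k^-)$, and $s_k\ne0$ for $k\ge1$ because the horizons are distinct. From \eqref{eq:vR}, the jump of $\mathcal G$ is $\frac{U(R')f_-(R)}{2if_+(R')}H(R,R')$, where
\begin{equation}
\begin{split}
H&=\big(Q(R)-Q(R')\big)\coth\pi(R-R')+Q(R)\,C_+(R')-Q(R')\,C_-(R')\\
&=h_0(R')+\sum_{k=1}^ns_k\,T_k(R)\,\big[C_+(R')-T_k(R')\big]
\end{split}
\end{equation}
for some function $h_0$. In the second line we used $(\tanh A-\tanh B)\coth(A-B)=1-\tanh A\tanh B$.

The $n$ functions $C_+-T_k$ are linearly independent, because $T_k$ has a pole at $\Phi_k^-+\frac i2$ and $C_+$ does not. So the rank is at least $n$. On the other hand, $H(\cdot,R')$ lies in the span of $1,T_1,\dots,T_n$, and $f_-H(\cdot,R')$ satisfies the boundary condition. This is a nontrivial linear constraint: $f_-$ itself violates it, since $m(M-i0)$ is not real. So the rank is exactly $n$, which completes the proof of (B1).

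\subsection{The eigenfunction transform}

For $\eta\in L^2$ we define $\mathcal F\eta$ by $\dd\langle v_i,P\eta\rangle=(\mathcal F\eta)\,\dd\Sigma/(M+i)$. By the spectral theorem, $\mathcal F$ is unitary from the cyclic subspace of $v_i$ onto $L^2(\Sigma)$, vanishes on its complement, and turns $\Mh_\theta$ into multiplication by $M$. Moreover
\begin{equation}\label{eq:F}
\langle v_{\bar z},\eta\rangle=\int\frac{(\mathcal F\eta)(M)}{M-z}\,\dd\Sigma(M).
\end{equation}

Let $\eta$ be holomorphic near $-\frac14\le\Im p\le0$ and decay there faster than any exponential, as a Gaussian does. Shifting the contour, the left-hand side of \eqref{eq:F} equals $\int_{\Im p=1/4}\overline{v_{\bar z}(p)}\,\eta(\bar p)\,\dd p$. On this line the kernel in \eqref{eq:Y} is bounded, and its imaginary part is positive and decays exponentially in $|\phi-\Re r|$. For a regular value $M$ this gives $|Y_z|\le Ce^{C|p|}$, uniformly as $z\to M\pm i0$. We may thus take the jump of \eqref{eq:F} under the integral. Comparing with \eqref{eq:Psi},
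\begin{equation}
(\mathcal F\eta)(M)=\int_{\Im p=1/4}\overline{\Psi_M(p)}\,\eta(\bar p)\,\dd p\equiv\langle\Psi_M|\eta\rangle
\end{equation}
for almost every $M>W_0$. At $z=M\pm i0$ the argument of $W-z$ has compact support and $Y_z$ is bounded on the line, so $\Psi_M$ decays exponentially there. For Gaussian $\eta$, Parseval's identity then turns the pairing into $\int\overline{\Psi_M(\Lambda)}\,\eta(\Lambda)\,\dd\Lambda$.

We have $\rho_\theta>0$ almost everywhere on $(W_0,\infty)$. The cyclic subspace of $v_i$ therefore contains the absolutely continuous subspace exactly when the multiplicity is one. This proves (B3).

Finally, let $\Delta=\theta=0$ and $n=1$. Then $f_{v_z}=-f_z/\sqrt{2\pi}$, and \eqref{eq:Psi} gives $f_{\Psi_M}=-f_+(1-Q^{-1})/(\sqrt{2\pi}\,2\pi i\sigma)$. From \eqref{eq:Q} and \eqref{eq:intro-density},
\begin{equation}
\frac{1-Q(r)^{-1}}{\sigma}=-2\sinh\pi(r-\nu)\,\frac{\cosh\pi(\nu-\Phi^+)}{\cosh\pi(r-\Phi^+)} .
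\end{equation}
Dividing by $U(r)$ and using $\Gamma(1+ix)\Gamma(1-ix)=\pi x/\sinh\pi x$ gives \eqref{eq:single}.

\section{Reduction to double sine functions}\label{app:sinh}

We use the following standard properties, valid for all $b>0$ (see \cite{PT} and Appendix~A of \cite{Sinh}). The function $S_b$ is real on the real axis, has a simple pole at the origin, and has no other zero or pole in $0\le\Re u<b+b^{-1}$. It satisfies
\begin{equation}\label{eq:Sb}
S_b(u+b)=2\sin(\pi bu)\,S_b(u),\qquad S_b(\tfrac b2+ibx)\,S_b(\tfrac b2-ibx)=\frac1{2\cosh\pi x},
\end{equation}
and $|S_b(u)|\asymp\exp\big[-\frac\pi2|\Im u|\,(b+b^{-1}-2\Re u)\big]$ at large $|\Im u|$ with $\Re u$ bounded.

Let $z=W(s)$, with $\Re s>0$ and $\Im s>0$ small. We claim that
\begin{equation}\label{eq:Ysinh}
Y_z(r)\propto(2\pi b^2)^{2ir}\,\frac{S_b\big(\frac b2-ib(r+s)\big)}{S_b\big(\frac b2+ib(r-s)\big)} .
\end{equation}
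The right-hand side is holomorphic on the closed strip. By \eqref{eq:Sb}, the ratio of its values at $x+\frac i2$ and $x-\frac i2$ is
\begin{equation}
\frac{\sinh\pi b^2(x+s)\,\sinh\pi b^2(x-s)}{(\pi b^2)^2}=W(x)-z .
\end{equation}
Its quotient by $Y_z$ is therefore entire and $i$-periodic, with at most exponential growth. Such a function is a Laurent polynomial in $e^{2\pi r}$. On the real axis the right-hand side of \eqref{eq:Ysinh} is bounded, and $|Y_z|\asymp1$ by \eqref{eq:Yest}, since $\alpha$ is integrable. So the quotient is constant, as claimed.

Letting $\Im s\downarrow0$ and writing $p=r+\frac i2$, we get from \eqref{eq:Sb}
\begin{equation}\label{eq:Ylimit}
\frac{Y_{M+i0}(r)}{\cosh\pi(r-s)}\propto(2\pi b^2)^{2ip}\,S_b(-ibp+ibs)\,S_b(-ibp-ibs).
\end{equation}
For the change of frame we may take
\begin{equation}\label{eq:Thetasinh}
\Theta(p)=e^{2\pi ib^2\nu p}\,(2\pi b^2)^{-2ip}\,\frac{\Gamma\big(\frac12-i(p-\nu)\big)}{\Gamma\big(\frac12+i(p-\nu)\big)}\,\frac{S_b\big(\frac b2+ib(p-\nu)\big)}{S_b\big(\frac b2-ib(p-\nu)\big)} .
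\end{equation}
Indeed, this function is unimodular on $\R$ and exponentially bounded. It has no zeros or poles in $|\Im p|\le\frac12$, because at $p=\nu\pm\frac i2$ those of $\Gamma$ and $S_b$ cancel. By \eqref{eq:Sb},
\begin{equation}
|\Theta(x+\tfrac i2)|^2=e^{-2\pi b^2\nu}\,\frac{(\pi b^2)^2(x-\nu)^2}{\sinh^2\pi b^2(x-\nu)}=e^{-h(x)},
\end{equation}
which by Schwarz reflection is \eqref{eq:Theta}.

Multiplying the integrand of \eqref{eq:single} by \eqref{eq:Thetasinh} and using \eqref{eq:Ylimit}, the Gamma functions and the powers of $2\pi b^2$ cancel. What remains is the integrand of \eqref{eq:sinh-sol}. As $\Lambda\to-\infty$, both $\Theta\Psi_M$ and $\overline{\chi_s}$ have modulus $e^{\Lambda/2-\pi b^2\nu}$, so they differ by a constant phase. Multiplication by $\Theta$ is unitary and preserves the test functions of Appendix~\ref{app:spectrum}. The completeness relation \eqref{eq:complete} therefore carries over to $\chi_s$.

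\end{document}
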